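\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem*{replanar}{Theorem~\ref{thm:planar}}
\newtheorem*{rebw}{Theorem~\ref{thm:bw}}
\newtheorem*{reproj}{Theorem~\ref{thm:proj}}
\newtheorem*{reapex}{Theorem~\ref{thm:apex}}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\dist{\operatorname{dist}}
\newcommand\lc{{\sqcap}}
\newcommand\F{\mathbb F}
\newcommand\cX{\mathcal X}
\newcommand\cS{\mathcal S}

\begin{document}
\title{The Erd\H{o}s--P\'osa property for matroid minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matroid $N$ has the \emph{Erd\H{o}s--P\'osa property} over a field $\F$ if, for every $k$, each $\F$-represented matroid either has the direct sum of $k$ copies of $N$ as a minor, or loses all its $N$-minors under a perturbation whose rank is bounded in terms of $k$. We prove that the cycle matroid of every planar graph has this property over every finite field. This was known for the binary field. An analogous theorem holds for all matroids, representable or not, that exclude a long line and its dual.

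We also show that planarity cannot be dropped: the property fails for $M(K_5)$ and $M(K_{3,3})$ in odd characteristic, and for $M(K_6)$ over every field. Thus, over a finite field of odd characteristic, the planar graphs form the largest minor-closed class of graphs with the property.
\end{abstract}

\section{Introduction}

Matroids and graphs are finite, and graphs may have loops and parallel edges. We follow Oxley~\cite{Oxley} for matroid terminology. The cycle matroid of a graph $H$ is $M(H)$, its dual is $M^*(H)$, and $kN$ is the direct sum of $k$ copies of a matroid $N$.

Erd\H{o}s and P\'osa~\cite{EP} showed that a graph without $k$ disjoint cycles becomes a forest after the deletion of $O(k\log k)$ vertices. Robertson and Seymour~\cite{RS} extended this to minors: if $H$ is planar, then a graph without $k$ disjoint $H$-minors has a bounded set of vertices meeting all its $H$-minors. They also showed that this is false for non-planar $H$. We study the corresponding problem for matroid minors.

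In a matroid, the role of vertex deletion is played by lifts and projections. If $x$ is an element of a matroid $L$, then $L/x$ is an \emph{elementary projection} of $L\backslash x$, and $L\backslash x$ is an \emph{elementary lift} of $L/x$. The \emph{distance} $\dist(M,M')$ between two matroids on the same ground set is the least number of elementary lifts and projections that turn $M$ into $M'$. For matroids represented over a field $\F$, we require that all these operations be carried out over $\F$. Up to a factor of $2$, this distance is the least rank of $A-A'$, where $A$ and $A'$ are matrices generating $M$ and $M'$~\cite[Lemma~2.1]{GGW15}.

We say that a nonempty matroid $N$ has the \emph{Erd\H{o}s--P\'osa property over $\F$} if for every positive integer $k$ there is an integer $t$ such that every $\F$-represented matroid
\begin{itemize}
\item has a $kN$-minor, or
\item is within distance $t$ of an $\F$-represented matroid with no $N$-minor.
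\end{itemize}
A $kN$-minor is a real obstruction, because it takes at least $k$ operations to remove all $N$-minors from a matroid that has one (Lemma~\ref{lem:weak}).

The closest earlier work is by Campbell, Gollin, Hatzel, Kwon, McCarty, Oum, and Wiederrecht~\cite{Campbell}. They proved an Erd\H{o}s--P\'osa theorem for circle graphs as vertex-minors, and showed that $M(H)$ has the Erd\H{o}s--P\'osa property over $\mathrm{GF}(2)$ for every planar graph $H$~\cite[Corollary~1.4]{Campbell}. Their route to matroids is through pivot-minors of bipartite graphs, which describe only binary matroids. Erd\H{o}s--P\'osa theorems of a different kind, on disjoint circuits and cocircuits, are due to Geelen, Gerards, and Whittle~\cite{GGW03} and to Geelen and Kabell~\cite{GK}.

Our first theorem settles the planar case over every finite field. It also applies to matroids that are not representable.

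\begin{theorem}\label{thm:planar}
Let $H$ be a planar graph with at least one edge.
\begin{enumerate}[(1)]
\item $M(H)$ has the Erd\H{o}s--P\'osa property over every finite field.
\item For all integers $k\ge1$ and $q\ge2$, there is an integer $t$ such that every matroid with no minor isomorphic to $U_{2,q+2}$, $U_{q,q+2}$, or $kM(H)$ is within distance $t$ of a matroid with no $M(H)$-minor.
\end{enumerate}
\end{theorem}

We derive it from the following theorem on branch-width. Here $N$ is arbitrary and no uniform minor is excluded. The bound is linear in $k$, and it depends neither on the field nor on the sizes of the components of $N$.

\begin{theorem}\label{thm:bw}
Let $c$, $k$, $w$ be positive integers and let $N$ be a matroid with $c$ components. Every matroid of branch-width at most $w$ has a $kN$-minor or is within distance $36c^2w^2k$ of a matroid with no $N$-minor. The same holds for $\F$-represented matroids, for every field $\F$.
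\end{theorem}

Next we turn to non-planar graphs. Campbell et al.~\cite[Problem~1.3]{Campbell} asked whether their vertex-minor theorem extends beyond circle graphs, and the matroid counterpart is whether Theorem~\ref{thm:planar} extends beyond planar graphs. The examples of Robertson and Seymour, which are graphs on a fixed surface, do not answer this. If $G$ is cellularly embedded in a surface of Euler genus $g$, then its face boundaries span a subspace of codimension $g$ in its binary cycle space. So $M(G)$ is within distance $g$ of a cographic matroid, and a cographic matroid has no $M(H)$-minor for non-planar $H$. Nevertheless, the property fails for both Kuratowski graphs in odd characteristic.

\begin{theorem}\label{thm:proj}
Let $N$ be $U_{2,4}$, $M(H)$, or $M^*(H)$, where $H$ is a non-planar graph that embeds in the projective plane. For every integer $t\ge0$, there is a matroid $M$, representable over all fields of characteristic other than $2$, such that $M$ has no $2N$-minor and every matroid within distance $t$ of $M$ has an $N$-minor.
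\end{theorem}

A graph is \emph{apex} if it can be made planar by deleting at most one vertex. Our last theorem gives examples over all fields.

\begin{theorem}\label{thm:apex}
Let $H$ be a graph of orientable genus $g$ such that $M(H)$ is not isomorphic to the cycle matroid of an apex graph. For every integer $t\ge0$, there is a graphic matroid $M$ such that $M$ has no $(g+1)M(H)$-minor and every matroid within distance $t$ of $M$ has an $M(H)$-minor.
\end{theorem}

By Whitney's $2$-isomorphism theorem, this applies to every simple $3$-connected graph that is not apex, such as $K_6$. Theorems~\ref{thm:proj} and~\ref{thm:apex} allow arbitrary lifts and projections, so they limit both parts of Theorem~\ref{thm:planar}. We obtain the following characterizations.

\begin{corollary}\label{cor:iff}
Let $\F$ be a finite field of odd characteristic.
\begin{enumerate}[(1)]
\item Let $\mathcal G$ be a minor-closed class of graphs. Then $M(H)$ has the Erd\H{o}s--P\'osa property over $\F$ for every $H\in\mathcal G$ with an edge if and only if all graphs in $\mathcal G$ are planar.
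\item For $n\ge2$, $M(K_n)$ has the Erd\H{o}s--P\'osa property over $\F$ if and only if $n\le4$.
\end{enumerate}
\end{corollary}

We do not obtain a classification of all individual graphs. For instance, we do not know whether $M(K_5)$ has the property over finite fields of characteristic $2$, or whether $M(K_{3,5})$ has it over some finite field.

Section~\ref{sec:prelim} collects basic facts on connectivity and perturbations. Theorems~\ref{thm:bw} and~\ref{thm:planar} are proved in Section~\ref{sec:planar}, and Theorems~\ref{thm:proj} and~\ref{thm:apex} in Section~\ref{sec:nonplanar}. In Section~\ref{sec:compare} we show that the bound in Theorem~\ref{thm:planar} must in general grow at least quadratically in $k$, unlike the bound for graph minors, and we compare the distance with other measures of closeness.

\section{Preliminaries}\label{sec:prelim}

Let $M$ be a matroid with ground set $E$ and rank function $r$.

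\paragraph{Connectivity}
For disjoint sets $X,Y\subseteq E$, let
\[
\lc_M(X,Y)=r(X)+r(Y)-r(X\cup Y)\quad\text{and}\quad \lambda_M(X)=\lc_M(X,E\setminus X).
\]
The function $\lc_M$ is nonnegative and monotone in each argument, and $\lambda_M$ is symmetric and submodular. Hence
\begin{align}
\lc_M(X,Y)&\le\lambda_M(Z) &&\text{if $X\subseteq Z$ and $Y\cap Z=\emptyset$},\label{eq:mono}\\
\lambda_M(X\setminus Y)&\le\lambda_M(X)+\lambda_M(Y) &&\text{for all $X,Y\subseteq E$}.\label{eq:diff}
\end{align}
The rank formula for contraction gives
\begin{equation}\label{eq:contract}
\lambda_{M/C}(X)=\lambda_M(X)-\lc_M(X,C)\qquad\text{if $X\cap C=\emptyset$}.
\end{equation}
A family of pairwise disjoint sets is \emph{skew} in $M$ if the rank of its union is the sum of the ranks of its members. Equivalently, the restriction of $M$ to the union is the direct sum of the restrictions to the members.

A \emph{branch-decomposition} of $M$ is a tree whose leaves are the elements of $E$ and whose other nodes have degree $3$. Each edge of the tree splits $E$ into two sets $X$ and $E\setminus X$, and its \emph{width} is $\lambda_M(X)+1$. The \emph{branch-width} of $M$ is the least $w$ for which some branch-decomposition has all widths at most $w$; it is $1$ if $\abs E\le1$. We use the grid theorem for matroids.

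\begin{theorem}[Geelen, Gerards, and Whittle~\cite{GGW07}]\label{thm:grid}
For all integers $n\ge1$ and $q\ge2$, there is an integer $w$ such that every matroid of branch-width more than $w$ has a minor isomorphic to $U_{2,q+2}$, $U_{q,q+2}$, or the cycle matroid of the $n\times n$ grid.
\end{theorem}

Recall that neither $U_{2,q+2}$ nor $U_{q,q+2}$ is representable over $\mathrm{GF}(q)$, and that every planar graph is a minor of a grid.

\paragraph{Perturbations}
As in~\cite{GGW15}, an \emph{$\F$-represented matroid} is a pair $(E,U)$, where $U$ is a subspace of $\F^E$. Its underlying matroid is the column matroid of any matrix with row space $U$, and its elementary projections are the pairs $(E,U')$ where $U'$ is a subspace of $U$ of codimension at most $1$. Ranks, branch-width, and the existence of an $N$-minor always refer to the underlying matroid.

The following facts hold both for matroids and for $\F$-represented matroids. By definition, the distance is unchanged if both matroids are dualized, and it does not increase if the same sets are deleted and contracted in both. Moreover,
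\begin{equation}\label{eq:sum}
\dist(M_1\oplus M_2,\,M_1'\oplus M_2')\le\dist(M_1,M_1')+\dist(M_2,M_2').
\end{equation}
A matroid $M'$ on $E$ is a \emph{quotient} of $M$ if every flat of $M'$ is a flat of $M$. In the represented case, we instead require that the subspace of $M'$ be contained in that of $M$. A quotient $M'$ is obtained from $M$ by $r(M)-r(M')$ elementary projections. For matroids this is the factorization theorem for quotients~\cite[Section~7.3]{Oxley}, and for represented matroids one takes a chain of subspaces. The rank-$0$ matroid is a quotient of every matroid on $E$, so all distances are finite.

For a nonempty matroid $N$, let $\tau_N(M)$ be the least distance from $M$ to a matroid with no $N$-minor. It is well defined, because the free matroid or the rank-$0$ matroid on $E$ has no $N$-minor. For the same reason, $\tau_N(M)\le1$ if $\abs E\le1$.

\begin{lemma}\label{lem:cut}
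Let $M$ be a matroid or an $\F$-represented matroid, let $X$ and $Y$ be disjoint sets of its elements, and let $N$ be a nonempty connected matroid.
\begin{enumerate}[(1)]
\item If $\tau_N(M|X)>\lambda_M(X)$, then $(M/Y)|X$ has an $N$-minor.
\item $\tau_N(M|(X\cup Y))\le\tau_N(M|X)+\tau_N(M|Y)+\lc_M(X,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The matroid $(M/Y)|X$ is a quotient of $M|X$, and their ranks differ by $\lc_M(X,Y)\le\lambda_M(X)$. So their distance is less than $\tau_N(M|X)$.

(2) The matroid $M|(X\cup Y)$ is a quotient of $(M|X)\oplus(M|Y)$, and their ranks differ by $\lc_M(X,Y)$. As $N$ is connected, the direct sum of two matroids with no $N$-minor has no $N$-minor. Now apply \eqref{eq:sum} and the triangle inequality.
\end{proof}

The next lemma is elementary. It says that a lift or a projection can be undone by giving up one fundamental circuit or cocircuit of a prescribed basis.

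\begin{lemma}\label{lem:undo}
Let $B$ be a basis of a matroid $M$ and let $M'\neq M$.
\begin{enumerate}[(1)]
\item If $M'$ is an elementary lift of $M$, then $M'/C=M/C$ for some fundamental circuit $C$ of $M$ with respect to $B$.
\item If $M'$ is an elementary projection of $M$, then $M'\backslash D=M\backslash D$ for some fundamental cocircuit $D$ of $M$ with respect to $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By duality, it is enough to prove (1). Let $M=L/x$ and $M'=L\backslash x$. Since $M\ne M'$, the element $x$ is neither a loop nor a coloop of $L$. Thus $B\cup\{x\}$ is a basis of $L$, and some $e\in E$ is not spanned by $B$ in $L$. The unique circuit of $L$ in $B\cup\{e,x\}$ therefore contains $x$; write it as $C\cup\{x\}$ with $x\notin C$. Then $C$ is a circuit of $M$ contained in $B\cup\{e\}$. As $x$ is a loop of $L/C$, we have $M'/C=(L/C)\backslash x=(L/C)/x=M/C$.
\end{proof}

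\section{Bounded branch-width and planar graphs}\label{sec:planar}

We first prove Theorem~\ref{thm:bw} and then deduce Theorem~\ref{thm:planar}.

\begin{rebw}
Let $c$, $k$, $w$ be positive integers and let $N$ be a matroid with $c$ components. Every matroid of branch-width at most $w$ has a $kN$-minor or is within distance $36c^2w^2k$ of a matroid with no $N$-minor. The same holds for $\F$-represented matroids, for every field $\F$.
\end{rebw}

We begin with the easy direction, which shows that the linear dependence on $k$ is optimal.

\begin{lemma}\label{lem:weak}
If $N$ is nonempty and $M$ has a $kN$-minor, then $\tau_N(M)\ge k$.
\end{lemma}
\begin{proof}
Every circuit and every cocircuit of $kN$ lies in one copy of $N$. By Lemma~\ref{lem:undo}, every matroid within distance $1$ of $kN$ has a $(k-1)N$-minor. Taking minors does not increase distances, so the same is true of every matroid within distance $1$ of $M$. The lemma follows by induction on $k$.
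\end{proof}

The other direction has two steps. We find many disjoint sets of small connectivity, each of which is far from having no $N_j$-minor for a component $N_j$ of $N$. Then we contract some of these sets to make others skew. The only property of $\tau$ that we need, apart from its value on one element, is Lemma~\ref{lem:cut}. So the proofs apply without change to matroids and to $\F$-represented matroids.

The first step adapts the bottom-up argument that is standard for graphs of bounded tree-width and goes back to Robertson and Seymour~\cite{RS}.

\begin{lemma}\label{lem:pieces}
Let $c$, $m$, $w$ be positive integers and let $N_1,\ldots,N_c$ be nonempty connected matroids. Suppose that $M$ has branch-width at most $w$ and $\tau_{N_j}(M)\ge12cmw$ for all $j$. Then there are $cm$ pairwise disjoint nonempty subsets of $E$, divided into families $\cX_1,\ldots,\cX_c$ of size $m$, such that
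\[
\lambda_M(X)\le2w<\tau_{N_j}(M|X)\qquad\text{for all $j$ and all $X\in\cX_j$.}
\]
\end{lemma}
\begin{proof}
Write $\tau_j(X)$ for $\tau_{N_j}(M|X)$. The hypothesis implies that $\abs E\ge2$. Take a branch-decomposition of width at most $w$, subdivide one edge, and root the tree at the new node. For a node $v$, let $L_v$ be the set of leaves at or below $v$. Then $\lambda_M(L_v)\le w$, and every node that is not a leaf has two children.

We choose disjoint sets one at a time. Each receives a \emph{type} in $\{1,\ldots,c\}$, and some are declared \emph{good}. A type is \emph{active} while fewer than $m$ good sets have that type. Let $R$ be the set of elements not yet used; initially $R=E$. As long as some type is active, we perform the following step.
\begin{quote}
Choose a node $v$, with $L_v$ minimal, such that $\tau_j(L_v\cap R)>2w$ for some active type $j$. Give the set $X_v=L_v\cap R$ the type $j$, and replace $R$ by $R\setminus L_v$.
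\end{quote}
We will see below that such a node exists.

Since $X_v\ne\emptyset$, no node at or below a chosen node is chosen later. The chosen nodes form a rooted forest under the ancestor relation, and the children $u_1,\ldots,u_d$ of $v$ in this forest are known when $v$ is chosen. We have
\[
X_v=L_v\setminus(L_{u_1}\cup\cdots\cup L_{u_d}).
\]
We declare $X_v$ good if $d\le1$. In that case $\lambda_M(X_v)\le2w$ by \eqref{eq:diff}. A rooted forest has at least as many nodes with no children as nodes with two or more. So at every moment, at least half of the chosen sets are good.

We claim that if $i$ is active at the start of a step, then the step decreases $\tau_i(R)$ by at most $6w$. The chosen node $v$ is not a leaf, because $\tau_j(X_v)>1$. Let $a$ and $b$ be its children in the branch-decomposition. By the choice of $v$, both $\tau_i(L_a\cap R)$ and $\tau_i(L_b\cap R)$ are at most $2w$. By Lemma~\ref{lem:cut}(2) and \eqref{eq:mono},
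\[
\tau_i(X_v)\le 2w+2w+\lambda_M(L_a)\le5w,
\]
and in the same way,
\[
\tau_i(R)\le\tau_i(R\setminus L_v)+\tau_i(X_v)+\lambda_M(L_v)\le\tau_i(R\setminus L_v)+6w.
\]
So the claim holds.

Suppose that a type $j$ is still active. Then there are at most $cm-1$ good sets, and so at most $2cm-2$ steps have been performed. The type $j$ was active in all of them. Hence
\[
\tau_j(R)\ge12cmw-6w(2cm-2)>2w.
\]
Thus the root is a candidate for $v$, and the next step can be performed. Since the number of steps is bounded, the process ends with $m$ good sets of each type. These sets form the required families.
\end{proof}

In the second step, we give up some of the sets in order to reduce the attachments of the others, and we induct on the size of these attachments. Kwon and Oum~\cite[Section~6]{KO} use an induction of this kind for vertex-minors, where Ramsey-type arguments first make the pieces identical. For matroids, \eqref{eq:contract} lets us work with arbitrary pieces, and this is why the field plays no role.

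\begin{lemma}\label{lem:skew}
Let $k\ge1$ and $p_1,\ldots,p_c\ge0$ be integers. Let $\cX_1,\ldots,\cX_c$ partition a family of pairwise disjoint nonempty subsets of $E$. Suppose that, for each $j$,
\[
\abs{\cX_j}\ge(p_1+\cdots+p_c+1)k\quad\text{and}\quad\lambda_M(X)\le p_j\text{ for all }X\in\cX_j.
\]
Then there are a set $C\subseteq E$ and a family $\cS$, consisting of $k$ members of each $\cX_j$, such that the members of $\cS$ are disjoint from $C$ and $\cS$ is skew in $M/C$.
\end{lemma}
\begin{proof}
The proof is by induction on $p_1+\cdots+p_c$. Let $\cS_0$ be a maximal subfamily of $\cX_1\cup\cdots\cup\cX_c$ that is skew in $M$ and has at most $k$ members in each $\cX_j$. If it has exactly $k$ members in each, then take $C=\emptyset$ and $\cS=\cS_0$.

Otherwise, fix $j$ with $\abs{\cS_0\cap\cX_j}<k$, and let $C_0$ be the union of the members of $\cS_0$. For each $X\in\cX_j\setminus\cS_0$, the family $\cS_0\cup\{X\}$ is not skew, and so $\lc_M(X,C_0)\ge1$. By \eqref{eq:contract},
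\[
\lambda_{M/C_0}(X)\le p_j-1.
\]
There is at least one such $X$, so $p_j\ge1$. Also by \eqref{eq:contract}, $\lambda_{M/C_0}(X)\le p_i$ for all $i$ and all $X\in\cX_i\setminus\cS_0$. Each family $\cX_i\setminus\cS_0$ has at least $(p_1+\cdots+p_c)k$ members. We may therefore apply the induction hypothesis to these families in $M/C_0$, with $p_j$ replaced by $p_j-1$. It gives a set $C_1$ and a family $\cS$, and we take $C=C_0\cup C_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
Let $N_1,\ldots,N_c$ be the components of $N$ and let $m=(2cw+1)k$. Suppose that $M$ has branch-width at most $w$ and $\tau_N(M)>36c^2w^2k$. A matroid with no $N_j$-minor has no $N$-minor, so
\[
\tau_{N_j}(M)\ge\tau_N(M)>36c^2w^2k\ge12cmw
\]
for all $j$. Let $\cX_1,\ldots,\cX_c$ be the families given by Lemma~\ref{lem:pieces}. Apply Lemma~\ref{lem:skew} with $p_1=\cdots=p_c=2w$ to obtain $C$ and $\cS$. Then
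\[
\bigoplus_{X\in\cS}(M/C)|X
\]
is a minor of $M$. By Lemma~\ref{lem:cut}(1), $(M/C)|X$ has an $N_j$-minor for each of the $k$ sets $X\in\cS\cap\cX_j$. Hence $M$ has a minor isomorphic to $kN_1\oplus\cdots\oplus kN_c$, that is, to $kN$.
\end{proof}

\begin{replanar}
Let $H$ be a planar graph with at least one edge.
\begin{enumerate}[(1)]
\item $M(H)$ has the Erd\H{o}s--P\'osa property over every finite field.
\item For all integers $k\ge1$ and $q\ge2$, there is an integer $t$ such that every matroid with no minor isomorphic to $U_{2,q+2}$, $U_{q,q+2}$, or $kM(H)$ is within distance $t$ of a matroid with no $M(H)$-minor.
\end{enumerate}
\end{replanar}
\begin{proof}
The matroid $kM(H)$ is the cycle matroid of a planar graph, namely the disjoint union of $k$ copies of $H$. By Theorem~\ref{thm:grid}, there is an integer $w$, depending only on $H$, $k$, and $q$, that bounds the branch-width of every matroid with no minor isomorphic to $U_{2,q+2}$, $U_{q,q+2}$, or $kM(H)$. These matroids include all $\mathrm{GF}(q)$-representable matroids with no $kM(H)$-minor. Now (1) follows from Theorem~\ref{thm:bw} for represented matroids, and (2) follows from Theorem~\ref{thm:bw} for matroids.
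\end{proof}

\section{Non-planar graphs}\label{sec:nonplanar}

Theorems~\ref{thm:proj} and~\ref{thm:apex} come from one construction. We take a graph on a surface and add a matroid element for each vertex. These elements form a basis, and Lemma~\ref{lem:undo} applied to this basis shows that a lift or a projection does no more harm than deleting two vertices.

\subsection{The construction}

A \emph{signed graph} is a loopless graph $G$ with a map $\sigma\colon E(G)\to\{1,-1\}$. A cycle is \emph{negative} if the product of the signs of its edges is $-1$. \emph{Switching} at a vertex reverses the signs of all edges incident with it. Two signings have the same negative cycles if and only if they differ by switchings; see Zaslavsky~\cite{Zaslavsky} for this and for the matroids of signed graphs.

Fix a field of characteristic other than $2$ and a vector space over it with a basis $(b_v: v\in V(G))$. Let $Q(G)$ be the matroid on $V(G)\cup E(G)$ in which
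\begin{itemize}
\item a vertex $v$ is represented by $b_v$, and
\item an edge $e=uv$ is represented by $b_u-\sigma(e)b_v$.
\end{itemize}
Exchanging $u$ and $v$ only scales the latter vector. Switching at $v$ amounts to negating $b_v$, so it does not change $Q(G)$.

For $C\subseteq V(G)\cup E(G)$, call a component of the graph $(V(G),C\cap E(G))$ \emph{$C$-free} if it has no negative cycle and no vertex in $C$. In any other component, the elements of $C$ span $b_v$ for all its vertices $v$. After switching, we may assume that all edges of the $C$-free components are positive. Then
\begin{equation}\label{eq:span}
\parbox{0.8\textwidth}{the span of $C$ consists of the vectors whose coordinates sum to zero on each $C$-free component.}
\end{equation}
In particular, the rank of $C$ is $\abs{V(G)}$ minus the number of $C$-free components, and $Q(G)$ does not depend on the chosen field. If all edges are positive, then $Q(G)$ is the cycle matroid of the graph $G^+$ obtained from $G$ by adding a new vertex adjacent to all others.

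\begin{lemma}\label{lem:robust}
Let $G$ be a signed graph. If $\dist(Q(G),M')\le t$, then there is a set $S$ of at most $2t$ vertices such that $Q(G-S)$ is a minor of $M'$.
\end{lemma}
\begin{proof}
We use induction on $t$. We may assume that $M'\ne Q(G)$. Let $M_1\ne Q(G)$ be an elementary lift or projection of $Q(G)$ with $\dist(M_1,M')\le t-1$.

The set $V(G)$ is a basis of $Q(G)$. The fundamental circuit of an edge $e=uv$ is $\{e,u,v\}$, and $Q(G-\{u,v\})$ is a restriction of $Q(G)/\{e,u,v\}$. The fundamental cocircuit of a vertex $v$ consists of $v$ and its incident edges, and deleting it gives $Q(G-v)$. By Lemma~\ref{lem:undo}, there are sets $C$, $D$ and a set $S_1$ of at most two vertices such that $M_1/C\backslash D=Q(G-S_1)$. Now $M'/C\backslash D$ is within distance $t-1$ of $Q(G-S_1)$, and the induction hypothesis applies.
\end{proof}

Let $G$ be a loopless graph embedded in a closed surface. Choose a local orientation of the surface at each vertex, and call an edge positive if the orientations at its ends agree along it. The negative cycles are then exactly the one-sided cycles. We use this signing to define $Q(G)$ for embedded graphs. On an orientable surface, we may take all edges to be positive.

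The following lemma uses the familiar construction that defeats the Erd\H{o}s--P\'osa property for non-planar graph minors; compare~\cite{RS}.

\begin{lemma}\label{lem:copies}
Let $J$ be a loopless graph embedded in a closed surface $\Sigma$ and let $t\ge0$ be an integer. There is a loopless graph $G$ embedded in $\Sigma$ such that every matroid within distance $t$ of $Q(G)$ has a $Q(J)$-minor.
\end{lemma}
\begin{proof}
Take the embedding to be piecewise linear, and move $4t+1$ copies of it into general position by small isotopies of $\Sigma$. Thus two copies meet in finitely many points, and no point lies in three copies. Let $G$ be the union of the copies, with a vertex at every point where two of them meet.

Each vertex of $G$ lies in at most two copies. So if $\abs S\le2t$, then $G-S$ contains a whole copy $J'$. It is a subdivision of $J$, and corresponding cycles of $J$ and $J'$ have the same sign. The matroid $Q(J')$ is a restriction of $Q(G-S)$. If $v$ is a subdividing vertex with incident edges $e$ and $f$, then deleting the element $v$ and contracting $f$ has the effect of replacing $e$ and $f$ by one edge of sign $\sigma(e)\sigma(f)$. Hence $Q(J')$ has a $Q(J)$-minor. Now apply Lemma~\ref{lem:robust}.
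\end{proof}

\subsection{Projective-planar graphs}

\begin{reproj}
Let $N$ be $U_{2,4}$, $M(H)$, or $M^*(H)$, where $H$ is a non-planar graph that embeds in the projective plane. For every integer $t\ge0$, there is a matroid $M$, representable over all fields of characteristic other than $2$, such that $M$ has no $2N$-minor and every matroid within distance $t$ of $M$ has an $N$-minor.
\end{reproj}

Any two one-sided cycles in the projective plane meet. This is the reason that odd cycles in graphs lack the Erd\H{o}s--P\'osa property; see Reed~\cite{Reed}. The next lemma lets us apply this fact to direct sums.

\begin{lemma}\label{lem:negative}
Let $G$ be a signed graph and let $N$ be a matroid that is not graphic. If $Q(G)$ has a $kN$-minor, then $G$ has $k$ vertex-disjoint negative cycles.
\end{lemma}
\begin{proof}
Let $C$ be a set and let $X_1,\ldots,X_k$ be skew sets in $Q(G)/C$ such that each $(Q(G)/C)|X_i$ is isomorphic to $N$. Switch so that all edges of the $C$-free components are positive. By \eqref{eq:span}, we obtain a representation of $Q(G)/C$ as follows. Take one basis vector $b_K$ for each $C$-free component $K$. Map $b_v$ to $b_K$ if $v$ lies in $K$, and to $0$ if $v$ lies in no $C$-free component.

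An edge $e$ joining distinct $C$-free components $K$ and $K'$ is now represented by $b_K-\sigma(e)b_{K'}$. These edges form a signed graph $G'$ whose vertices are the $C$-free components. Every other element is represented by a vector with at most one nonzero coordinate.

Suppose that $X_i$ contains no negative cycle of $G'$. After switching in $G'$ and scaling, every element of $X_i$ is represented by a vector of the form $0$, $b_K$, or $b_K-b_{K'}$. Then $N$ is graphic, a contradiction. So each $X_i$ contains the edges of a negative cycle $Z_i$ of $G'$.

The edges of $Z_i$ span $b_K$ for every vertex $K$ of $Z_i$. Since $X_1,\ldots,X_k$ are skew, the cycles $Z_1,\ldots,Z_k$ are vertex-disjoint in $G'$. By inserting a path of positive edges inside each component that they visit, we obtain $k$ vertex-disjoint negative cycles of $G$.
\end{proof}

The following fact is known; see Slilaty~\cite{Slilaty}. We include its short proof.

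\begin{lemma}\label{lem:cographic}
If a graph $H$ embeds in the projective plane, then $M^*(H)$ is a minor of $Q(J)$ for some loopless graph $J$ embedded in the projective plane.
\end{lemma}
\begin{proof}
The graph $H$ is a minor of the graph $T$ of a simplicial triangulation of the projective plane. Orient the edges and faces of $T$, and let $A$ be the rational matrix whose rows are the oriented boundaries of the faces. The first homology group of the projective plane over $\mathbb Q$ is trivial. So the rows of $A$ span the rational cycle space of $T$, and $A$ represents $M^*(T)$.

Each edge lies in two distinct faces $f$ and $f'$. Its column is $\pm(b_f-b_{f'})$ if their orientations agree across the edge, and $\pm(b_f+b_{f'})$ otherwise. Hence $M^*(T)=Q(J)|E(J)$, where $J$ is the dual graph of $T$ in the projective plane. Finally, $M^*(H)$ is a minor of $M^*(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
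If $M$ satisfies the conclusion for $N$, then $M^*$ satisfies it for $N^*$. So we may assume that $N$ is $U_{2,4}$ or $M^*(H)$. Neither is graphic; for $M^*(H)$ this is Whitney's planarity criterion.

There is a loopless graph $J$ in the projective plane such that $Q(J)$ has an $N$-minor. For $M^*(H)$, this is Lemma~\ref{lem:cographic}. For $U_{2,4}$, take a one-sided cycle with two vertices $u$ and $v$, whose matroid is represented by $b_u$, $b_v$, $b_u-b_v$, $b_u+b_v$.

Let $G$ be given by Lemma~\ref{lem:copies} and let $M=Q(G)$. Every matroid within distance $t$ of $M$ has an $N$-minor. Since $G$ has no two vertex-disjoint negative cycles, $M$ has no $2N$-minor by Lemma~\ref{lem:negative}.
\end{proof}

\subsection{Graphs that are not apex}

\begin{reapex}
Let $H$ be a graph of orientable genus $g$ such that $M(H)$ is not isomorphic to the cycle matroid of an apex graph. For every integer $t\ge0$, there is a graphic matroid $M$ such that $M$ has no $(g+1)M(H)$-minor and every matroid within distance $t$ of $M$ has an $M(H)$-minor.
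\end{reapex}
\begin{proof}
Let $J$ be a loopless subdivision of $H$, embedded in the orientable surface of genus $g$. Let $G$ be given by Lemma~\ref{lem:copies} and let $M=Q(G)=M(G^+)$. Since $Q(J)=M(J^+)$ has an $M(H)$-minor, so does every matroid within distance $t$ of $M$.

Suppose that $M$ has a $(g+1)M(H)$-minor. This minor is $M(K)$ for a minor $K$ of $G^+$. There is a set $Z$ of at most one vertex of $K$ such that $K-Z$ is a minor of $G$, and so $K-Z$ has genus at most $g$.

Let $K_1,\ldots,K_{g+1}$ be the subgraphs of $K$ formed by the edges of the $g+1$ copies of $M(H)$. Every cycle of $K$ lies in one $K_i$. No $K_i$ is apex, so each $K_i-Z$ has a non-planar block. These are $g+1$ distinct blocks of $K-Z$. Battle, Harary, Kodama, and Youngs~\cite{BHKY} proved that the orientable genus of a graph is the sum of the genera of its blocks. Thus $K-Z$ has genus at least $g+1$, a contradiction.
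\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Both ``if'' statements follow from Theorem~\ref{thm:planar}. A minor-closed class with a non-planar member contains $K_5$ or $K_{3,3}$. Both graphs embed in the projective plane, so their cycle matroids lack the property by Theorem~\ref{thm:proj}. For $n\ge6$, the graph $K_n$ is $3$-connected and not apex, so Theorem~\ref{thm:apex} applies.
\end{proof}

\section{Comparisons}\label{sec:compare}

\subsection{Graph minors}

For a fixed planar graph $H$, Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR} proved that $O(k\log k)$ vertices suffice in the theorem of Robertson and Seymour. We show that the matroid bound is larger.

For $X\subseteq E(L)\setminus\{x\}$, both $\lambda_{L\backslash x}(X)$ and $\lambda_{L/x}(X)$ lie in $\{\lambda_L(X)-1,\lambda_L(X)\}$. Therefore
\begin{equation}\label{eq:lip}
\abs{\lambda_M(X)-\lambda_{M'}(X)}\le\dist(M,M').
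\end{equation}

\begin{proposition}\label{prop:quadratic}
Let $\F$ be a finite field and let $H$ be a planar graph with a cycle of length at least $2$. For every large $k$, there is an $\F$-represented matroid with no $kM(H)$-minor whose distance from every $\F$-represented matroid with no $M(H)$-minor is at least $k^2/24-O(k)$.
\end{proposition}
\begin{proof}
Let $j=\lfloor k/2\rfloor$ and $n=\lfloor(j^2-1)/4\rfloor$. Consider a uniformly random $n\times2n$ matrix over $\F$. For a set $X$ of columns, let $\rho=\min(\abs X,n)-j$. If $r(X)\le\rho$, then some $\rho$ columns of $X$ span the others. So for $\rho\ge0$ this event has probability at most
\[
\binom{\abs X}{\rho}\abs{\F}^{-(n-\rho)(\abs X-\rho)}\le2^{2n-j^2}.
\]
There are $2^{2n}$ sets $X$, and $4n<j^2$. Hence some matrix generates a matroid $M$ with
\begin{equation}\label{eq:random}
r(X)>\min(\abs X,n)-j\qquad\text{for all }X.
\end{equation}

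Suppose that $M/C\backslash D$ is isomorphic to $kM(H)$. Let $X$ be the union of $C$ and $j$ of the copies of $M(H)$. Each copy contains a circuit, so $r(X)\le\abs X-j$. At least $j$ copies remain, each of positive rank, so $r(X)\le n-j$. This contradicts \eqref{eq:random}.

Now let $M'$ be an $\F$-represented matroid on the same ground set with no $M(H)$-minor. By Theorem~\ref{thm:grid}, its branch-width is at most a constant $w$ depending only on $H$ and $\F$. Every branch-decomposition has an edge with at least a third of the leaves on each side. So there is a set $X$ with $2n/3\le\abs X\le n$ and $\lambda_{M'}(X)\le w$. By \eqref{eq:random},
\[
\lambda_M(X)\ge(\abs X-j)+(n-j)-n\ge 2n/3-2j.
\]
By \eqref{eq:lip}, $\dist(M,M')\ge2n/3-2j-w=k^2/24-O(k)$.
\end{proof}

Our upper bound depends on the function in Theorem~\ref{thm:grid}, and we do not know whether a polynomial in $k$ suffices.

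Inequality \eqref{eq:lip} also shows that some uniform matroid has to be excluded in Theorem~\ref{thm:planar}(2). The matroid $U_{n,2n}$ has no $2U_{1,2}$-minor, and it has a set $X$ with $\lambda(X)=n$. A matroid with no $U_{1,2}$-minor consists of loops and coloops, so its distance from $U_{n,2n}$ is at least $n$.

\subsection{Rank functions and subdeterminants}

The rank functions of two matroids at distance $t$ differ by at most $t$. Our construction shows that there is no converse. It also shows that a matrix with small subdeterminants need not represent a matroid close to a regular one.

\begin{proposition}\label{prop:rank}
For every integer $t\ge0$, there is a matroid $M$ such that
\begin{enumerate}[(i)]
\item no matroid within distance $t$ of $M$ is binary,
\item the rank function of $M$ differs by at most $1$ from that of a graphic matroid on the same ground set, and
\item $M$ is represented over $\mathbb Q$ by a matrix all of whose subdeterminants lie in $\{0,\pm1,\pm2\}$.
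\end{enumerate}
\end{proposition}
\begin{proof}
Let $M=Q(G)$ be the matroid constructed for $N=U_{2,4}$ in the proof of Theorem~\ref{thm:proj}. Then (i) holds, and $G$ has no two vertex-disjoint negative cycles.

By \eqref{eq:span}, $r_M(C)-r_{M(G^+)}(C)$ is the number of components of $(V(G),C\cap E(G))$ that have a negative cycle and no vertex in $C$. This number is $0$ or $1$, which proves (ii).

For (iii), take a nonsingular square submatrix of the matrix defining $Q(G)$. Expanding along a row or column with exactly one nonzero entry preserves the absolute value of the determinant. When no such row or column remains, every row and column has exactly two nonzero entries. What remains is then the matrix of a possibly empty family of vertex-disjoint cycles. A positive cycle has determinant $0$ and a negative cycle has determinant $\pm2$. So there is at most one cycle, and the determinant is $\pm1$ or $\pm2$.
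\end{proof}

\begin{thebibliography}{99}

\bibitem{BHKY}
J.~Battle, F.~Harary, Y.~Kodama, and J.~W.~T. Youngs.
Additivity of the genus of a graph.
\emph{Bull. Amer. Math. Soc.}, 68:565--568, 1962.

\bibitem{CHJR}
W.~Cames van Batenburg, T.~Huynh, G.~Joret, and J.-F. Raymond.
A tight Erd\H{o}s--P\'osa function for planar minors.
\emph{Adv. Comb.}, Paper No.~2, 2019.

\bibitem{Campbell}
R.~Campbell, J.~P. Gollin, M.~Hatzel, O.~Kwon, R.~McCarty, S.~Oum, and S.~Wiederrecht.
The Erd\H{o}s--P\'osa property for circle graphs as vertex-minors.
arXiv:2506.03973, 2025.

\bibitem{EP}
P.~Erd\H{o}s and L.~P\'osa.
On independent circuits contained in a graph.
\emph{Canad. J. Math.}, 17:347--352, 1965.

\bibitem{GGW03}
J.~Geelen, B.~Gerards, and G.~Whittle.
Disjoint cocircuits in matroids with large rank.
\emph{J. Combin. Theory Ser. B}, 87:270--279, 2003.

\bibitem{GGW07}
J.~Geelen, B.~Gerards, and G.~Whittle.
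Excluding a planar graph from $\mathrm{GF}(q)$-representable matroids.
\emph{J. Combin. Theory Ser. B}, 97:971--998, 2007.

\bibitem{GGW15}
J.~Geelen, B.~Gerards, and G.~Whittle.
The highly connected matroids in minor-closed classes.
\emph{Ann. Comb.}, 19:107--123, 2015.

\bibitem{GK}
J.~Geelen and K.~Kabell.
The Erd\H{o}s--P\'osa property for matroid circuits.
\emph{J. Combin. Theory Ser. B}, 99:407--419, 2009.

\bibitem{KO}
O.~Kwon and S.~Oum.
Scattered classes of graphs.
\emph{SIAM J. Discrete Math.}, 34:972--999, 2020.

\bibitem{Oxley}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem{Reed}
B.~Reed.
Mangoes and blueberries.
\emph{Combinatorica}, 19:267--296, 1999.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Combin. Theory Ser. B}, 41:92--114, 1986.

\bibitem{Slilaty}
D.~Slilaty.
On cographic matroids and signed-graphic matroids.
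\emph{Discrete Math.}, 301:207--217, 2005.

\bibitem{Zaslavsky}
T.~Zaslavsky.
Signed graphs.
\emph{Discrete Appl. Math.}, 4:47--74, 1982.

\end{thebibliography}

\end{document}
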